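\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Capillary minimal surfaces outside the ball]{A short proof of the characterization of the plane and the catenoid as capillary minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yeon proved that an immersed capillary minimal annulus outside the unit ball of $\mathbb R^3$, with finite total curvature and one complete embedded end, lies in a plane or in a catenoid. We give a short and elementary proof of this theorem. The mean value properties of one harmonic function and one subharmonic function show that the boundary curve satisfies the reverse of Hurwitz's isoperimetric inequality, so it is a circle traversed at constant speed. Planar and catenoidal ends and all contact angles are treated at once, and only $C^2$ regularity at the boundary is needed.
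\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Up to similarity, the plane and the catenoid are the only complete minimal surfaces of revolution in $\mathbb R^3$. Many uniqueness theorems for them deduce rotational symmetry from information at infinity or along a boundary. Schoen \cite{S} recovered the catenoid from the assumption of finite total curvature and two embedded ends. Osserman and Schiffer \cite{OS} obtained a sharp inequality for the lengths of the concentric circles of a minimal annulus, in which the plane and the catenoid are the cases of equality.

A minimal surface in a domain is called \emph{capillary} if its boundary lies on the boundary of the domain and the two surfaces make a constant angle there. The free boundary case is that of a right angle. Inside the unit ball $\mathrm B^3$, every capillary minimal disk is flat by a theorem of Nitsche \cite{N}, whereas immersed free boundary annuli need not be rotational \cite{FHM}. Outside the ball, free boundary surfaces with one end were classified by Park and Pyo \cite{PP} and by Mazet and Mendes \cite{MM}. Immersed annuli with an arbitrary contact angle were classified by Yeon \cite{Y}, and the purpose of this paper is to give a simpler proof of that result.

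We write $\mathrm D$ for the open unit disk in $\mathbb C$, and put
\[
\mathrm D'=\mathrm D\setminus\{0\},\qquad \overline{\mathrm D}'=\overline{\mathrm D}\setminus\{0\}.
\]
For a conformal minimal immersion $X$ of $\overline{\mathrm D}'$, the unit circle parametrizes the boundary and the puncture represents the end. The end is \emph{complete} if no path of finite length reaches the puncture, and \emph{embedded} if $X$ embeds some punctured neighborhood of $0$.

\begin{theorem}[Yeon \cite{Y}]\label{thm1}
Let $X\in C^2(\overline{\mathrm D}',\mathbb R^3)$ be a conformal minimal immersion, regular up to $\partial\mathrm D$, which is capillary in $\mathbb R^3\setminus\mathrm B^3$. Suppose that its total curvature is finite and that its end is complete and embedded. Then the image of $X$ is contained in a plane or in a catenoid.
\end{theorem}

In \cite[Theorem~1.1]{Y} the map is also assumed to be $C^{2,\gamma}$ near $\partial\mathrm D$, so the statement above contains the original one. The proof in \cite{Y}, which is the only one we know, first determines the Hopf differential, and this settles the planar case. For a catenoidal end it passes to a Liouville equation with a nonlinear Neumann condition and applies a boundary analyticity theorem. It then expresses the Schwarzian derivative of the Gauss map through a harmonic extension of the conformal factor, and compares Taylor coefficients in the differential equation satisfied by square roots of the Weierstrass data.

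None of these steps is needed here. We place the end horizontally and consider the single vector field
\[
V=X_{\theta\theta}-e_3\times X_\theta ,
\]
where $\theta=\arg z$. This field vanishes identically on the model surfaces. For any minimal immersion of $\overline{\mathrm D}'$ with such an end, the normal component of $V$ has mean zero on $\partial \mathrm D$, and its outward conormal component has nonpositive mean. The capillary condition says that the position vector is a constant combination of the normal and the conormal, and it follows that $\int\langle V,X\rangle\,d\theta\ge0$. But the opposite inequality holds for every closed curve, with equality only for horizontal circles. This last fact is the one behind Hurwitz's proof of the isoperimetric inequality \cite{Hu}.

Section~\ref{sec2} fixes the notation and recalls the classical facts that we use. Section~\ref{sec3} contains the proof of Theorem~\ref{thm1}.

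\section{Preliminaries}\label{sec2}

Let $X\in C^2(\overline{\mathrm D}',\mathbb R^3)$ be a conformal minimal immersion, and write $z=u+iv=\rho e^{i\theta}$. We extend the inner product complex bilinearly to $\mathbb C^3$, so that $X_{z\bar z}=0$ and $\langle X_z,X_z\rangle=0$. Put
\[
\Lambda=|X_u|=|X_v|,\qquad N=\frac{X_u\times X_v}{\Lambda^2},\qquad \nu=\frac{X_\rho}{\Lambda}.
\]
Then $\Lambda$ and $N$ are $C^1$ on $\overline{\mathrm D}'$, and $\nu$ is the outward unit conormal along $\partial\mathrm D$. The frame $(\nu,X_\theta/(\rho\Lambda),N)$ is orthonormal and positively oriented, so
\begin{equation}\label{eq:frame}
X_\theta\times N=\rho X_\rho,\qquad X_\theta\times\nu=-\rho\Lambda N.
\end{equation}

Hopf's function $\Phi=2\langle X_{zz},N\rangle$ is holomorphic on $\mathrm D'$ \cite{H}. Indeed, $\langle N_{\bar z},X_z\rangle=0$ shows that $N_{\bar z}$ is a multiple of $X_z$, and $\langle X_{zz},X_z\rangle=0$. Since $X$ is harmonic, we have $X_{\theta\theta}=-2\operatorname{Re}(z^2X_{zz})-\rho X_\rho$, and hence
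\begin{equation}\label{eq:hopf}
\langle X_{\theta\theta},N\rangle=-\operatorname{Re}(z^2\Phi).
\end{equation}

We identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$ and write $X=(\zeta,x_3)$, where $\zeta=x_1+ix_2$. With $N_3=\langle N,e_3\rangle$ we have $|\nabla x_3|^2=\Lambda^2(1-N_3^2)$, so the energy density and the Jacobian of $\zeta$ are
\[
|\zeta_z|^2+|\zeta_{\bar z}|^2=\tfrac12\Lambda^2(1+N_3^2),\qquad
|\zeta_z|^2-|\zeta_{\bar z}|^2=\Lambda^2N_3.
\]
Therefore
\begin{equation}\label{eq:split}
|\zeta_z|=\tfrac12\Lambda(1+N_3),\qquad |\zeta_{\bar z}|=\tfrac12\Lambda(1-N_3).
\end{equation}

The only result that we quote from the theory of minimal surfaces is the standard description of an embedded end, which is also the starting point of \cite{Y}. \emph{If the total curvature is finite and the end is complete, then $X_z$ is meromorphic at $0$. If the end is moreover embedded, then the pole has order exactly two.} See \cite[\S9]{O}, \cite{JM}, \cite[Proposition~1]{S}, or the account in \cite[Section~2]{HK}.

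For such an end, $X_z-\alpha z^{-2}-\beta z^{-1}$ is holomorphic on $\mathrm D$ for some $\alpha,\beta\in\mathbb C^3$ with $\alpha\ne0$. The vector $\beta$ is real because $X$ is single-valued, and conformality gives $\langle\alpha,\alpha\rangle=\langle\alpha,\beta\rangle=0$. Thus $\operatorname{Re}\alpha$ and $\operatorname{Im}\alpha$ have the same length and are orthogonal to each other and to $\beta$. After a rotation of $\mathbb R^3$ about the origin, we may assume that $-2\alpha=b(e_1+ie_2)$ and $2\beta=ae_3$, with $b>0$ and $a\in\mathbb R$. Integration gives
\begin{equation}\label{eq:end}
X(z)=\Bigl(\frac{b}{\bar z},\,a\log|z|\Bigr)+Y(z),
\end{equation}
where $Y$ is harmonic on the whole disk $\mathrm D$ and $C^2$ on $\overline{\mathrm D}$.

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

From now on $X$ is normalized as in \eqref{eq:end}, and
\[
V=X_{\theta\theta}-e_3\times X_\theta=\bigl(\zeta_{\theta\theta}-i\zeta_\theta,\ \partial_\theta^2x_3\bigr).
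\]
The following lemma involves no boundary condition.

\begin{lemma}\label{lem1}
Let $X\in C^2(\overline{\mathrm D}',\mathbb R^3)$ be a conformal minimal immersion of the form \eqref{eq:end}. Then
\[
\int_{\partial\mathrm D}\langle V,N\rangle\,d\theta=0,\qquad
\int_{\partial\mathrm D}\langle V,\nu\rangle\,d\theta\le0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:frame} and \eqref{eq:hopf},
\[
\langle V,N\rangle=\langle X_{\theta\theta},N\rangle-\langle e_3,X_\theta\times N\rangle
=-\operatorname{Re}\bigl(z^2\Phi+2z\,\partial_zx_3\bigr),
\]
so $\langle V,N\rangle$ is harmonic on $\mathrm D'$. The first term of \eqref{eq:end}, which equals $(be^{i\theta}/\rho,\,a\log\rho)$, contributes nothing to $V$. Hence $V=Y_{\theta\theta}-e_3\times Y_\theta=O(\rho)$ as $\rho\to0$. It follows that $\langle V,N\rangle$ extends harmonically to $\mathrm D$ with the value $0$ at the origin. The mean value property gives the first assertion.

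For the second, \eqref{eq:end} shows that $\zeta_z$ is holomorphic on $\mathrm D$ and that $\bar z^2\zeta_{\bar z}$ is antiholomorphic on $\mathrm D$. Consequently
\[
w=|\zeta_z|+|\bar z^2\zeta_{\bar z}|
\]
is subharmonic on $\mathrm D$, and its mean over the circle $|z|=\rho$ is nondecreasing in $\rho$. By \eqref{eq:split},
\[
w=\Lambda+\tfrac12(\rho^2-1)\Lambda(1-N_3).
\]
In particular $w$ is $C^1$ on $\overline{\mathrm D}'$, so $\int_{\partial\mathrm D}w_\rho\,d\theta\ge0$. Next, differentiating $\langle X_\theta,X_\rho\rangle=0$ in $\theta$ gives
\[
\langle X_{\theta\theta},X_\rho\rangle=-\langle X_\theta,X_{\rho\theta}\rangle=-\tfrac12\partial_\rho(\rho^2\Lambda^2).
\]
Together with \eqref{eq:frame}, this yields on $\partial\mathrm D$
\[
\langle V,\nu\rangle=\langle X_{\theta\theta},\nu\rangle-\langle e_3,X_\theta\times\nu\rangle
=-(\Lambda+\Lambda_\rho)+\Lambda N_3=-w_\rho .
\]
Integrating over $\partial\mathrm D$, we obtain the second assertion.
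\end{proof}

\begin{remark}
Applying a mean value property to a harmonic function built from $z^2\Phi$ is in the spirit of Nitsche \cite{N}. Splitting $\Lambda$ into the two moduli in \eqref{eq:split} and averaging them over circles is the method of Osserman and Schiffer \cite{OS}, which also underlies \cite{Y}. Those papers use a second-order inequality for the averages, while monotonicity suffices here. Finally, $V$ is the angular derivative of $X_\theta-e_3\times X$. Up to sign, the normal component of the latter field is the rotational Jacobi field that Mazet and Mendes \cite{MM} use in the stable free boundary case.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The rotation leading to \eqref{eq:end} preserves the ball, so we may assume that Lemma~\ref{lem1} applies. Along $\partial\mathrm D$ we have $|X|=1$, hence $\langle X,X_\theta\rangle=0$. The capillary condition reads $\langle X,N\rangle=\cos\vartheta$ for a constant $\vartheta\in(0,\pi)$. Moreover $\langle X,\nu\rangle\le0$, because $|X|\ge1$ on $\mathrm D'$. Thus
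\begin{equation}\label{eq:cap}
X=\cos\vartheta\,N-\sin\vartheta\,\nu\qquad\text{on }\partial\mathrm D,
\end{equation}
and Lemma~\ref{lem1} gives
\begin{equation}\label{eq:ge}
\int_{\partial\mathrm D}\langle V,X\rangle\,d\theta\ge0.
\end{equation}
On the other hand, expand $\zeta(e^{i\theta})=\sum_{m\in\mathbb Z}c_me^{im\theta}$. The Fourier coefficients of $\zeta_{\theta\theta}-i\zeta_\theta$ are $-m(m-1)c_m$. By Parseval's identity and an integration by parts,
\begin{equation}\label{eq:le}
\int_{\partial\mathrm D}\langle V,X\rangle\,d\theta
=-2\pi\sum_{m\in\mathbb Z}m(m-1)|c_m|^2-\int_{\partial\mathrm D}(\partial_\theta x_3)^2\,d\theta .
\end{equation}
Now $m(m-1)>0$ for all integers $m$ other than $0$ and $1$. Comparing \eqref{eq:ge} with \eqref{eq:le}, we find that $\zeta=c_0+c_1z$ on $\partial\mathrm D$ and that $x_3$ is equal to a constant $h$ there.

The harmonic map $Y$ in \eqref{eq:end} therefore has the boundary values $(c_0+cz,h)$, where $c=c_1-b$. By the maximum principle it is given by the same formula on $\mathrm D$, so
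\[
X(z)=\Bigl(c_0+\frac b{\bar z}+cz,\ h+a\log|z|\Bigr).
\]
The conformality relation $0=\langle X_z,X_z\rangle=(a^2/4-bc)z^{-2}$ gives $c=a^2/(4b)$. If $a=0$, the surface lies in the plane $x_3=h$. If $a\neq0$, then
\[
|\zeta-c_0|=\frac b\rho+\frac{a^2\rho}{4b}
=|a|\cosh\Bigl(\frac{x_3-h}{a}+\log\frac{|a|}{2b}\Bigr),
\]
which is the equation of a catenoid.
\end{proof}

\begin{remark}
Since $c_1=b+c>0$ and $|c_0+c_1e^{i\theta}|$ is constant, we have $c_0=0$. So the axis of the catenoid passes through the center of the ball, as was also shown in \cite{Y}.
\end{remark}

\begin{remark}
The ball enters the proof only through \eqref{eq:cap} and the sign condition $\sin\vartheta\ge0$. The conclusion therefore remains valid for the tangential contact angles $\vartheta=0$ and $\vartheta=\pi$. It also remains valid if the surface is required to stay outside the ball only near its boundary.
\end{remark}

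\end{document}
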